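\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lev}{lev}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm0}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Trivial source modules in cyclic blocks]{The trivial source modules in blocks with cyclic defect groups via the Green correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Hiss and Lassueur, of the trivial source modules in blocks with cyclic defect groups. Their position in the stable Auslander--Reiten quiver is found by induction on the defect, and their paths on the Brauer tree by counting along a chain of homomorphisms. Only the classical theory of cyclic blocks is used. The proof also yields one case that is missing from the original list, and the appendix shows that this case occurs.
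\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $k$ be an algebraically closed field of characteristic $p>0$, and let $\bB$ be a block of $kG$ with a cyclic defect group $D$ of order $q=p^n>1$. The aim of this article is to give a short proof of the classification of the trivial source $\bB$-modules obtained by Hiss and Lassueur \cite{HL21}.

By work of Dade \cite{Dad66}, Janusz \cite{Jan69}, Green \cite{Gre74} and others, the category of $\bB$-modules is described by the Brauer tree $\sigma(\bB)$. The tree does not record sources, and \cite{HL21} brings in three further tools:
\begin{itemize}
\item[1.] source algebras, through Puig's theorem on nilpotent blocks, Linckelmann's results \cite{Lin96} and computations in the Dade group;
\item[2.] the classification of the liftable $\bB$-modules by Hiss and Naehrig \cite{HN12};
\item[3.] the distance formula of Bleher and Chinburg \cite{BC02}, applied to each type of liftable module in turn.
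\end{itemize}
We use none of these. Our input is the textbook theory recalled in Section~\ref{sec:quoted}, on which \cite{HL21} also relies.

To state the results, let $D_i\le D$ have order $p^i$, let $\bb$ be the Brauer correspondent of $\bB$ in $N_G(D_1)$, and let $W$ be a $kD$-source of the simple $\bb$-modules. Write $d^+(X)$ for the distance, in the stable Auslander--Reiten quiver $\Gamma_s(\bB)$, from a module $X$ to the boundary whose characters are positive on the generators of $D_1$. The modules $W_D(a_0,\dots,a_{n-1})$ are defined in \S\ref{ssec:cyclic}.

\begin{thm0}[Theorem~\ref{thm:A}]
We have $W\cong W_D(0,a_1,\dots,a_{n-1})$ for some $a_j\in\{0,1\}$. Let $i_0<\dots<i_s$ be the indices $j$ with $a_j=1$, and let $1\le i\le n$. A non-projective indecomposable $\bB$-module $X$ is a trivial source module with vertex $D_i$ if and only if
\[
d^+(X)=\ell_i\,p^{n-i}-1,\quad\text{where}\quad
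\ell_i=\sum_{i_j<i}(-1)^jp^{\,i-i_j}+(-1)^{|\{j\,\mid\, i_j<i\}|}.
\]
\end{thm0}

The second result, Theorem~\ref{thm:B}, gives the path, direction and multiplicity of each of these modules. It recovers the list in \cite[Theorem 5.3]{HL21}, with one addition: the simple module at an exceptional leaf can have trivial source.

Each theorem rests on one observation. For the first, a trivial source $\bb$-module with non-trivial vertex is inflated from $N_G(D_1)/D_1$. There it lies in a uniserial block of smaller defect, whose Green correspondence either preserves or reverses composition lengths. For the second, we attach to each hook a chain of $m$ modules, where $m$ is the exceptional multiplicity. Their positions in $\Gamma_s(\bB)$ increase strictly, and only $m$ positions are available.

Partial results preceding \cite{HL21} are due to Michler \cite{Mic75}, Bessenrodt \cite{Bes91}, and Koshitani and Kunugi \cite{KK10}. The later articles \cite{KL20,HL24} build on \cite{HL21}, and we know of no other proof of the classification. The techniques used here have precedents. Induction through a quotient by $D_1$ goes back to Dade \cite{Dad66} and is used by Rouquier \cite{Rou98}. The same recursion describes the endo-permutation $kD$-modules; see \cite[Exercise 28.3]{The95} and \cite[\S3.1]{HL24}. Comparing two modules through a common initial segment is standard for string algebras \cite{BR87}. Lemma~\ref{lem:sign} and Proposition~\ref{prop:corner} reprove, by different arguments, the content of \cite[Corollary 4.3 and Appendix B]{HL21}. References to \cite{HL21} are to its arXiv version.

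Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:quoted} states the classical results we need. Section~\ref{sec:location} contains the main arguments, from which Section~\ref{sec:main} deduces the two theorems. Appendix~\ref{app} gives an example of the additional case.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}\label{ssec:notation}
Modules are finitely generated, and trivial source modules are indecomposable by convention. We write $\len(X)$ for the composition length of $X$, $P_S$ for the projective cover of a simple module $S$, and $\Omega$ for the Heller operator. A PIM is a projective indecomposable module.

We use two standard facts on sources. If a non-projective indecomposable module $X$ has vertex $Q$ and source $U$, then $\Omega X$ has vertex $Q$ and source $\Omega U$. If $Z$ is a normal $p$-subgroup of a group $N$, and an indecomposable $k[N/Z]$-module has vertex $Q/Z$ and source $U$, then its inflation to $N$ has vertex $Q$ and source $\Inf U$.

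\subsection{Modules for cyclic $p$-groups}\label{ssec:cyclic}
For $1\le r\le q$ there is a unique indecomposable $kD$-module $M_r$ of dimension $r$. It has vertex $D$ if and only if $p\nmid r$, and $\Omega M_r\cong M_{q-r}$ for $r<q$. For $a_0,\dots,a_{n-1}\in\{0,1\}$ define recursively
\[
W_D(a_0,\dots,a_{n-1}):=\Omega^{a_0}\Inf_{D/D_1}^{D}W_{D/D_1}(a_1,\dots,a_{n-1}),
\]
starting from the module $k$ for the trivial group. This is an indecomposable module of dimension prime to $p$. In terms of relative Heller operators it is the module $\Omega_{D/D_0}^{a_0}\cdots\Omega_{D/D_{n-1}}^{a_{n-1}}(k)$ of \cite{HL21}.

Let $U$ be a $kD$-module. If $\Res^D_{D_i}U$ has, up to isomorphism, exactly one indecomposable summand with vertex $D_i$, we denote the dimension of that summand by $\ell_i(U)$. In particular $\ell_0(U)=1$ for $U\neq0$.

\begin{lem}\label{lem:ell}
Let $1\le i\le n$. Whenever the right-hand sides are defined, we have
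\[
\ell_i(\Inf_{D/D_1}^D V)=\ell_{i-1}(V)\qquad\text{and}\qquad \ell_i(\Omega U)=p^i-\ell_i(U).
\]
If $U=W_D(a_0,\dots,a_{n-1})$ and $i_0<\dots<i_s$ are the indices $j$ with $a_j=1$, then
\begin{equation}\label{eq:ell}
\ell_i(U)=\sum_{i_j<i}(-1)^jp^{\,i-i_j}+(-1)^{|\{j\,\mid\, i_j<i\}|}.
\end{equation}
\end{lem}

\begin{proof}
The summands with vertex $D_i$ are those of dimension prime to $p$. Restriction commutes with inflation, and it commutes with $\Omega$ up to free summands. This gives the two rules, and \eqref{eq:ell} follows from them by induction on $n$.
\end{proof}

\section{Cyclic blocks: classical results}\label{sec:quoted}

The results of this section can be found in \cite[\S\S17--23]{Alp86} and \cite[\S4.18, \S6.5]{Ben91}, with \cite{Dad66} for the characters and \cite[\S5]{Jan69}, \cite{BR87} for \S\ref{ssec:paths}. Put $Z:=D_1=\langle u\rangle$ and $N:=N_G(Z)$.

\subsection{The Brauer tree}
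The number $e$ of simple $\bB$-modules divides $p-1$, and we set $m:=(q-1)/e$. The simple modules are the edges of the planar tree $\sigma(\bB)$. Its vertices are the $e$ non-exceptional irreducible characters of $\bB$, which are $p$-rational, and the sum $\chi_\Lambda$ of the $m$ exceptional characters.

The projective character belonging to an edge is the sum of its two ends. Hence adjacent vertices take opposite values at $u$. We write $v>0$ or $v<0$ according to the sign of the value of the vertex $v$ at $u$. Put $m_v:=m$ if $v=\chi_\Lambda$, and $m_v:=1$ otherwise.

\subsection{PIMs and hooks}\label{ssec:hooks}
A \emph{corner} is a pair $c=(v,E)$ consisting of a vertex $v$ and an edge $E$ at $v$. Let $E^+$ be the counter-clockwise successor of $E$ around $v$. We identify $\bB$-modules with representations of the quiver that has one arrow $\alpha_c\colon E\to E^+$ for each corner, called an arrow \emph{around $v$}. The relations are as follows:
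\begin{itemize}
\item a product of arrows around different vertices is zero;
\item if $E$ has ends $v$ and $w$, then $m_v$ full turns from $E$ around $v$ equal $m_w$ full turns from $E$ around $w$.
\end{itemize}

The \emph{hook} $H_c$ is the submodule of $P_E$ generated by $\alpha_c$. It is uniserial with head $E^+$ and socle $E$, and its composition factors run $m_v$ times around $v$. We call it a hook \emph{at $v$}, and give it the sign of $v$. The quotient $\Omega^{-1}H_c=P_E/H_c$ is the hook at $w$ with head $E$.

\subsection{Paths}\label{ssec:paths}
Consider a line of basis vectors, each labelled by an edge of $\sigma(\bB)$, in which neighbours are joined by an arrow of the quiver pointing left or right. Suppose that each maximal directed segment runs around a single vertex $v$ and makes fewer than $m_v$ full turns, and that consecutive segments run around different vertices. Letting the arrows act as drawn, and as zero otherwise, gives a non-projective indecomposable $\bB$-module.

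The labels of the end points and turning points of the line form the \emph{path} of the module. Its \emph{direction} has an entry for each end of the line: $1$ if the end lies in the head, and $-1$ if it lies in the socle. Its \emph{multiplicity} $\mu$ is the number of times that an edge of the path at $\chi_\Lambda$ occurs as a composition factor.

\subsection{The Brauer correspondent and the stable AR-quiver}\label{ssec:green}
The block $\bb$ has $e$ simple modules, all of the same dimension. Its PIMs are uniserial of length $q$, and their composition factors run cyclically through all the simple modules. So an indecomposable $\bb$-module is uniserial and is determined by its socle and its length. Its head and socle are isomorphic if and only if its length is $1$ modulo $e$.

For a non-projective indecomposable $\bB$-module $X$ we have
\begin{equation}\label{eq:green}
\Res^G_NX\cong f(X)\oplus X',
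\end{equation}
where the Green correspondent $f(X)$ belongs to $\bb$, the module $X'$ is free over $kZ$, and the $\bb$-component of $X'$ is projective. The correspondence $f$ preserves vertices and sources. It is induced by an equivalence of stable categories commuting with $\Omega$, and gives an isomorphism $\Gamma_s(\bB)\cong\Gamma_s(\bb)$.

These quivers are tubes with $q-1$ rows, each row being an $\Omega^2$-orbit. The hooks form the boundary rows. In any block with uniserial PIMs, such as $\bb$, the $r$-th row consists of the modules of length $r$. We define the \emph{level} of $X$ by
\[
\lev(X):=\len(f(X)).
\]
Then $\lev(\Omega X)=q-\lev(X)$, and the hooks are the modules of level $1$ or $q-1$.

Suppose that the PIMs of $\bB$ itself are uniserial of length $q$. Then $f$ maps the row of simple $\bB$-modules to a boundary row and preserves distances. Hence
\begin{equation}\label{eq:serial}
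\lev(X)=\len(X)\ \text{ for all }X,\qquad\text{or}\qquad \lev(X)=q-\len(X)\ \text{ for all }X.
\end{equation}

\section{Location of the modules in the stable AR-quiver}\label{sec:location}

\subsection{Reduction to $N/Z$}

\begin{prop}\label{prop:length}
There are $a_1,\dots,a_{n-1}\in\{0,1\}$ such that every simple $\bb$-module has vertex $D$ and source $W=W_D(0,a_1,\dots,a_{n-1})$. For $1\le i\le n$, an indecomposable $\bb$-module is a trivial source module with vertex $D_i$ if and only if its length is $\ell_i(W)\,p^{n-i}$.
\end{prop}

\begin{proof}
We use induction on $n$, for all finite groups at once. Bars denote images modulo $Z$; in particular $\bar\bb$ is the image of $\bb$ in $k\bar N$.

A PIM $P$ of $\bb$ is free over $kZ$, so its largest quotient $\bar P$ with trivial $Z$-action has dimension $\dim(P)/p$. The simple $\bb$-modules have equal dimension, so $\len(\bar P)=p^{n-1}$. The modules $\bar P$ are the PIMs of $\bar\bb$.

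The group $Z$ acts trivially on $k[N/D_i]$. By \S\ref{ssec:notation}, the trivial source $\bb$-modules with vertex $D_i$ are therefore the inflations of the trivial source $\bar\bb$-modules with vertex $\overline{D_i}$. For $i=1$ these are the modules $\bar P$, that is, the indecomposable modules of length $p^{n-1}$. This is the assertion for $i=1$, since $\ell_1(W)=1$ for any $W$ of the stated form. If $n=1$, the modules $\bar P$ are the simple modules, and we are done with $W=k$.

Let $n>1$. As $p^{n-1}>e$, each $\bar P$ involves every simple $\bb$-module, so $\bar\bb$ is a single block. Modulo a normal $p$-subgroup, a block always dominates a block whose defect group is the image of its own \cite[Theorem 9.9(b)]{Nav98}. So $\bar\bb$ has defect group $\bar D$.

Apply the induction hypothesis to the block $\bar\bb$ of $\bar N$. Since its Green correspondence preserves vertices and sources, we obtain a module $V=W_{\bar D}(0,a_2,\dots,a_{n-1})$ such that:
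\begin{itemize}
\item the $\bar\bb$-modules of level $1$ have vertex $\bar D$ and source $V$;
\item for $2\le i\le n$, the trivial source $\bar\bb$-modules with vertex $\overline{D_i}$ are those of level $\ell_{i-1}(V)\,p^{n-i}$.
\end{itemize}
Now \eqref{eq:serial} applies to $\bar\bb$. Put $a_1:=0$ if its first alternative holds, and $a_1:=1$ otherwise.

If $a_1=0$, the simple $\bar\bb$-modules have source $V$, and the trivial source modules with vertex $\overline{D_i}$ are those of length $\ell_{i-1}(V)\,p^{n-i}$.

If $a_1=1$, the simple $\bar\bb$-modules are the Heller translates of the modules of level $1$, so they have source $\Omega V$. By Lemma~\ref{lem:ell}, the trivial source modules with vertex $\overline{D_i}$ are those of length
\[
p^{n-1}-\ell_{i-1}(V)\,p^{n-i}=\ell_{i-1}(\Omega V)\,p^{n-i}.
\]

In both cases the simple $\bb$-modules have vertex $D$ and source
\[
W:=\Inf_{\bar D}^D\Omega^{a_1}V=W_D(0,a_1,\dots,a_{n-1}),
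\]
and $\ell_i(W)=\ell_{i-1}(\Omega^{a_1}V)$ by Lemma~\ref{lem:ell}. This completes the induction.
\end{proof}

\subsection{The positive boundary}

\begin{lem}\label{lem:sign}
If $q>2$, then the hooks of level $1$ are positive and those of level $q-1$ are negative.
\end{lem}

\begin{proof}
The operator $\Omega$ permutes the hooks transitively. It interchanges the two levels and takes a hook at one vertex to a hook at an adjacent vertex. So it suffices to find one positive hook of level $1$.

Let $R$ be the ring of Witt vectors over $k$. Choose a non-exceptional leaf $\chi$ of $\sigma(\bB)$, with edge $E$ and neighbour $\chi'$, and let $\hat P$ be the projective $RG$-lattice lifting $P_E$. As $\chi$ is $p$-rational, its central idempotent $\epsilon$ has coefficients in $R[1/p]$. The image and the kernel of $\hat P\to\epsilon\hat P$ afford $\chi$ and $\chi'$. They reduce to $E$ and $\rad P_E$, which are hooks at $\chi$ and $\chi'$ respectively. One of these two hooks, say $H$, has level $1$. Let $\hat H$ be its lift just constructed.

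Block components and projective summands lift, so \eqref{eq:green} gives $\Res^G_N\hat H=U\oplus U'$, where $U/pU\cong f(H)$ is simple and $U'$ is free over $RZ$. The character of $U'$ vanishes at $u$. It is therefore enough to show that $Z$ acts trivially on $U$.

The fixed points $U^Z$ form a pure $RN$-sublattice, so $U^Z=U$ or $U^Z=0$. Suppose that $U^Z=0$. Then $\sum_{z\in Z}z$ annihilates $U$. The quotient of $RD$ by this element is the discrete valuation ring $R[\zeta]$, with $\zeta$ a primitive $q$-th root of unity, and $U$ is free over it. Hence $\Res^N_Df(H)$ is a direct sum of copies of $M_{q-q/p}$. But $W$ is one of its summands, and $\dim W$ is at most $q/p$ and prime to $p$. The first condition forces $p=2$, and the second then forces $q=2$, a contradiction.
\end{proof}

The distance from $X$ to the row of positive hooks is therefore
\begin{equation}\label{eq:dplus}
d^+(X)=\lev(X)-1.
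\end{equation}
If $q=2$, then $\Gamma_s(\bB)$ has a single vertex, $d^+$ is zero by convention, and \eqref{eq:dplus} still holds.

\subsection{The modules attached to a corner}\label{ssec:corner}
Assume that $e>1$, and fix a corner $c=(v,E)$. We define modules $X(c,t)$ for $0\le t\le m-1$. Each is given by a line as in \S\ref{ssec:paths}, whose left end $x$ is labelled $E^+$ and whose right end $y$ is labelled $E$. First, $X(c,0):=H_c$.

If $v=\chi_\Lambda$, let $X(c,t)$ be the quotient of $H_c$ in which each edge at $v$ occurs
\begin{equation}\label{eq:mu1}
\mu=m-t
\end{equation}
times as a composition factor.

If $v\neq\chi_\Lambda$, let $v=\chi_0,\chi_1,\dots,\chi_{l+1}=\chi_\Lambda$ be the shortest walk from $v$ to $\chi_\Lambda$, and let $F_j$ be the edge joining $\chi_j$ to $\chi_{j+1}$. For $t\ge1$ put
\begin{equation}\label{eq:mu2}
\mu=t+1\ \text{ if $l$ is even},\qquad \mu=m+1-t\ \text{ if $l$ is odd},
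\end{equation}
so that $2\le\mu\le m$. Let $X(c,t)$ be given by the line
\[
E^+\xrightarrow{\ \chi_0\ }F_0\xleftarrow{\ \chi_1\ }F_1\ \cdots\ F_l\overset{\chi_\Lambda}{\text{------}}F_l\ \cdots\ F_1\xleftarrow{\ \chi_1\ }F_0\xrightarrow{\ \chi_0\ }E .
\]
It consists of $2l+3$ directed segments, which point alternately right and left and run around the vertices indicated. The middle segment makes $\mu-1$ full turns; it points left if $l$ is even and right if $l$ is odd. Every other segment is as short as possible. In particular the first is empty if $E^+=F_0$, and the last is empty if $E=F_0$.

For fixed $c$ the modules $X(c,t)$ are pairwise non-isomorphic. This is clear if $v=\chi_\Lambda$. Otherwise $F_l$ occurs $\mu\ge2$ times in $X(c,t)$ for $t\ge1$, and at most once in $H_c$. Moreover, all the lines have the following property.
\begin{itemize}
\item[$(*)$] No arrow around $v$ ends in $x$ or starts in $y$. Every arrow that starts in $x$ or ends in $y$ is an arrow around $v$.
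\end{itemize}

\begin{prop}\label{prop:corner}
Let $0\le t\le m-1$. The $e$ modules $X(c,t)$ with $v>0$ are precisely the modules of level $1+te$. The $e$ modules $X(c,t)$ with $v<0$ are precisely the modules of level $(m-t)e$.
\end{prop}

\begin{proof}
Fix $c$ and write $X_t:=X(c,t)$.

\smallskip
\emph{Step 1. There are homomorphisms $\xi_t\colon H_c\to X_t$ and $\eta_t\colon\Omega^{-1}H_c\to X_t$ which send the generators to $x$ and $y$ respectively and do not factor through a projective module.}

By \S\ref{ssec:hooks}, $H_c$ is the quotient of $P_{E^+}$ by the submodule generated by the arrow that leaves $E^+$ around its end other than $v$. This arrow annihilates $x$ by $(*)$, so $\xi_t$ exists. Projective modules are injective, so if $\xi_t$ factored through one, it would extend to $P_E\supseteq H_c$. Then $x\in\alpha_cX_t$, contrary to $(*)$.

The same argument applies to the hook $\Omega^{-1}H_c=P_E/H_c$ at the other end $w$ of $E$. Indeed, by $(*)$ we have $\alpha_cy=0$, and no arrow around $w$ ends in $y$.

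\smallskip
\emph{Step 2. For $t<m-1$ there is a homomorphism $\varphi_t\colon X_t\to X_{t+1}$ with $\varphi_t\xi_t=\xi_{t+1}$.}

We need a homomorphism that sends $x$ to $x$. For $t=0$ take $\xi_1$, and for $v=\chi_\Lambda$ take the quotient map. In the remaining cases, the lines of $X_t$ and $X_{t+1}$ agree from $x$ up to the end of the shorter of their two middle segments. Let $T$ be the module given by this common part. By \eqref{eq:mu2}, the shorter middle segment belongs to $X_t$ if it points left, and to $X_{t+1}$ if it points right. In both cases the arrow following $T$, if there is one, points right in $X_t$ and left in $X_{t+1}$. So $T$ is a quotient of $X_t$ and a submodule of $X_{t+1}$, and we take the composite $X_t\to T\to X_{t+1}$.

\smallskip
\emph{Step 3. Counting.}

Let $\Phi$ be the stable equivalence $f$ if $v>0$, and $\Omega f$ if $v<0$. By Lemma~\ref{lem:sign}, $S:=\Phi(H_c)$ is simple. Put $Y_t:=\Phi(X_t)$, a uniserial $\bb$-module. As $\Phi(\xi_t)\ne0$, the socle of $Y_t$ is $S$.

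The map $\Phi(\eta_t)\colon P_S/\soc P_S\to Y_t$ is surjective. Otherwise the induced map $P_S\to Y_t$ lifts to a non-surjective map from $P_S$ to the projective cover of $Y_t$. Both PIMs have length $q$, so this lift annihilates $\soc P_S$, and $\Phi(\eta_t)$ factors through a projective module, contrary to Step~1. Thus the head of $Y_t$ is also $S$, and $\len(Y_t)\equiv1\pmod e$.

By Steps 1 and 2, any homomorphism $Y_t\to Y_{t+1}$ representing $\Phi(\varphi_t)$ is non-zero on the socle, and hence injective. The $Y_t$ are pairwise non-isomorphic, so
\[
1\le\len(Y_0)<\len(Y_1)<\dots<\len(Y_{m-1})\le q-1=me.
\]
Only $m$ integers in this range are $1$ modulo $e$. Hence $\len(Y_t)=1+te$. So $X_t$ has level $1+te$ if $v>0$, and level $q-1-te=(m-t)e$ if $v<0$.

Finally, as $c$ runs through the $e$ corners of a given sign, $S$ runs through all simple $\bb$-modules. So $Y_t$ runs through all indecomposable $\bb$-modules of length $1+te$.
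\end{proof}

\section{The classification}\label{sec:main}

Let $W$ be a source of the simple $\bb$-modules and put $\ell_i:=\ell_i(W)$. The trivial source modules with vertex $D_0=1$ are the PIMs, so we consider $i\ge1$.

\begin{thm}[{\cite[Theorem 5.1]{HL21}}]\label{thm:A}
We have $W\cong W_D(0,a_1,\dots,a_{n-1})$ for some $a_j\in\{0,1\}$. For any such expression, $\ell_i$ is given by \eqref{eq:ell}. For $1\le i\le n$, a non-projective indecomposable $\bB$-module $X$ is a trivial source module with vertex $D_i$ if and only if $d^+(X)=\ell_i\,p^{n-i}-1$.
\end{thm}

\begin{proof}
As $f$ preserves vertices and sources, this follows from Proposition~\ref{prop:length}, Lemma~\ref{lem:ell} and \eqref{eq:dplus}.
\end{proof}

For a corner $(v,E)$ with $v\ne\chi_\Lambda$ we keep the notation $l$ and $F_j$ of \S\ref{ssec:corner}, and write $\pi$ for the sequence $F_0,\dots,F_l,F_l,\dots,F_0$.

\begin{thm}[{cf.\ \cite[Theorem 5.3]{HL21}}]\label{thm:B}
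Let $1\le i\le n$ and $L:=\ell_i\,p^{n-i}$.
\begin{enumerate}
\item[\rm(a)] Let $e=1$, and let $\chi_1$ be the non-exceptional character. Then $\bB$ has a unique trivial source module with vertex $D_i$. It is uniserial, of length $L$ if $\chi_1>0$ and of length $q-L$ if $\chi_1<0$.

\item[\rm(b)] Let $e>1$. If $i=n$ and $W=k$, then the trivial source $\bB$-modules with vertex $D_i$ are the positive hooks \textup{(type (1))}. Otherwise $m>1$, and exactly one of the conditions
\[
\textup{(i)}\ \ e\mid L-1,\qquad\qquad\textup{(ii)}\ \ e\mid\ell_i
\]
holds. The trivial source $\bB$-modules with vertex $D_i$ then correspond bijectively to the corners $(v,E)$ with $v>0$ in case \textup{(i)}, and with $v<0$ in case \textup{(ii)}. Their multiplicities $\mu$ are
\[
\begin{array}{l|c|c}
 & \textup{(i)} & \textup{(ii)}\\ \hline
v\ne\chi_\Lambda,\ l\text{ even} & (L-1)/e+1 & m+1-L/e\\
v\ne\chi_\Lambda,\ l\text{ odd} & m+1-(L-1)/e & L/e+1\\
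v=\chi_\Lambda & m-(L-1)/e & L/e
\end{array}
\]
with $2\le\mu\le m$ if $v\ne\chi_\Lambda$, and $1\le\mu\le m-1$ if $v=\chi_\Lambda$. Their paths and directions are
\[
\begin{array}{c|l|c|c}
\text{type}&\text{corner}&\text{path}&\text{direction}\\ \hline
(2)& v\ne\chi_\Lambda\text{ a leaf} & (\pi) & (1,-1)\\
(3)& v=\chi_\Lambda\text{ a leaf},\ \mu\ge2 & (E,E) & (-1,1)\\
(3')& v=\chi_\Lambda\text{ a leaf},\ \mu=1 & \text{the simple module }E & \\
(4)& v\ne\chi_\Lambda,\ E=F_0\ne E^+ & (\pi,E^+) & (1,1)\\
(5)& v\ne\chi_\Lambda,\ E\ne F_0=E^+ & (E,\pi) & (-1,-1)\\
(6)& v\ne\chi_\Lambda,\ F_0\notin\{E,E^+\} & (E,\pi,E^+) & (-1,1)\\
(7)& v=\chi_\Lambda\text{ not a leaf} & (E,E^+) & (-1,1)
\end{array}
\]
Type $(3')$ occurs if and only if $i=n$, $\dim W=e=p-1$, and $\chi_\Lambda$ is a negative leaf.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:A} and \eqref{eq:dplus}, the modules in question are those of level $L$. By Proposition~\ref{prop:length} they are inflated from $N/Z$ after applying $f$, so $1\le L\le p^{n-1}$.

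(a) If $q=2$, both lengths equal $1$ and there is only one non-projective indecomposable module. Let $q>2$. The PIM of $\bB$ is uniserial of length $q$, and the simple module is the hook at $\chi_1$. By Lemma~\ref{lem:sign}, the first alternative of \eqref{eq:serial} holds if $\chi_1>0$, and the second if $\chi_1<0$.

(b) As $p\equiv1\pmod e$, formula \eqref{eq:ell} shows that $L\equiv\ell_i$ is $1$ or $0$ modulo $e$. So exactly one of (i) and (ii) holds. Put $t:=(L-1)/e$ in case (i) and $t:=m-L/e$ in case (ii). Then $0\le t\le m-1$. By Proposition~\ref{prop:corner}, the modules of level $L$ are the $X(c,t)$, where $c$ runs through the corners of the stated sign.

Since $p>2$, we have $L<q-1$. So $t=0$ if and only if $L=1$, that is, $i=n$ and $W=k$. This is type (1). Otherwise $1\le t\le m-1$. The first table is then \eqref{eq:mu1} and \eqref{eq:mu2}, and the second is obtained by reading the line of $X(c,t)$ from $y$ to $x$.

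Type $(3')$ occurs exactly when $\chi_\Lambda$ is a leaf of the stated sign and $t=m-1\ge1$. In case (i) this would give $q-e=L\le p^{n-1}$, hence $n=1$, $e=p-1$ and $m=1$, which is absurd. In case (ii), $t=m-1$ means $L=e$. As $e<p$, this says that $i=n$ and $\dim W=e$. By \eqref{eq:ell} we have $\dim W\equiv\pm1\pmod p$, which forces $e=p-1$.
\end{proof}

\begin{rem}
Types (1)--(7) are numbered as in \cite[Theorem 5.3(b)]{HL21} and agree with the modules listed there. Type $(3')$ is excluded in step~2 of the proof given there, on the ground that a trivial source module has distance $0$ or at least $p-1$ from each boundary. However, Theorem~\ref{thm:A} gives $d^+=p-2$ when $i=n$ and $\dim W=p-1$.
\end{rem}

\appendix

\section{A simple trivial source module at an exceptional leaf}\label{app}

We show that type $(3')$ occurs. This appendix is not needed for the proofs above.

Let $p=3$ and $G_0=\mathrm{SL}_2(17)$. A Sylow $3$-subgroup $D=\langle g\rangle$ of $G_0$ has order $9$. The Brauer tree of the principal block is a line with vertices $1$, $\mathrm{St}$, $\theta$ in this order, where $\mathrm{St}$ has degree $17$ and $\theta$ is the sum of four exceptional characters of degree $16$ \cite{Bon11}.

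The group $G_0$ acts symplectically on $V=\mathrm{Sym}^3(\mathbb F_{17}^2)$, and hence on the extraspecial group $Q$ of order $17^5$ and exponent $17$. Put $G:=Q\rtimes G_0$. The Weil representation affords a character $\omega$ of $G$ of degree $289$. It is irreducible on $Q$, takes values in the field of $17$-th roots of unity, and satisfies $|\omega(h)|^2=|C_V(h)|$ for $h\in G_0$ \cite{How73,Ger77}. On $D$ its values are therefore integers congruent to $289\equiv1$ modulo $3$. The eigenvalues of $g$ on $V$ are $\zeta^{\pm1}$ and $\zeta^{\pm3}$, with $\zeta$ of order $9$. Hence
\[
\omega(g)=1,\qquad \omega(g^3)=-17.
\]

As $Q$ is a $3'$-group, multiplication by $\omega$ takes the principal block of $G_0$ to a block $\bB$ of $G$ with defect group $D$. Its tree is the line $\omega$, $\omega\,\mathrm{St}$, $\omega\theta$. Since $\omega<0$, the exceptional vertex $\omega\theta$ is a negative leaf. Also $e=2$, and $\dim W\in\{1,2\}$.

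Suppose that $W=k$. The simple module $E$ at the leaf $\omega$ is a negative hook, so $\Omega^{-1}E$ has trivial source by Theorem~\ref{thm:B}. Thus $\Omega^{-1}E$ lifts to a summand of a permutation lattice, whose character is non-negative at $g$. The Heller translate of this lift is a lift of $E$ whose character is at most $0$ at $g$. But every lift of $E$ affords $\omega$, the only character of degree $289$ in $\bB$, and $\omega(g)=1$.

So $\dim W=2=e=p-1$. By Theorem~\ref{thm:B}, the simple $\bB$-module of dimension $289\cdot16$ at the exceptional leaf is a trivial source module with vertex $D$.

\end{document}
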